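# Universality of the Recovery Threshold in Pauli Tomography

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider the recovery of a quantum state of rank $r$ and dimension $d=2^n$ from the expectation values of $m$ random Pauli strings. It is known that $m=O(rd\log d)$ suffices, and that the logarithm is needed for stabilizer states.

We prove that, whenever the support of the state has stabilizer purity at most $(r\log d)^{-C}$, there is a sharp threshold at $m=6rd$, the same value as for Gaussian measurements. Above it, trace norm minimization recovers the state exactly and stably. Below it, another state produces the same data. The purity condition is optimal for pure states, up to the value of $C$.

The condition holds for Haar random states, and for all pure states of polylogarithmically small stabilizer fidelity. It also holds for *every* state of rank $r\le d^c$ once the measurement axes of each qubit are rotated at random. Hence $(6+o(1))rd$ tensor products of single-qubit observables suffice for any such state.

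## 1 Introduction and main result

### 1.1 Problem statement

Let $d=2^n$, and let $\mathcal P=\{I,\sigma_x,\sigma_y,\sigma_z\}^{\otimes n}$ be the set of the $d^2$ Pauli strings. A *state* is a positive semidefinite $d\times d$ matrix of trace one. Fix a state $\rho$ of rank $r$, and let $\Pi$ be the projector onto its range. We draw a uniformly random $m$-element set $\Omega\subseteq\mathcal P$ and observe $\operatorname{tr}(P\rho)$ for $P\in\Omega$. We say that $\Omega$ *determines* $\rho$ if no other state gives the same values. The standard reconstruction method is
$$
\text{minimize }\|X\|_1\quad\text{over Hermitian }X\text{ with }\operatorname{tr}(PX)=\operatorname{tr}(P\rho),\ P\in\Omega. \tag{1}
$$

This is the compressed sensing tomography model of Gross, Liu, Flammia, Becker and Eisert [GLFBE]. They noted that parameter counting suggests $m=O(rd)$, and proved that $O(rd\log^2d)$ suffices. Gross [G] improved this to $O(rd\log d)$. We ask for which states the logarithm can be removed, and what the threshold is then. Two examples show what can go wrong.

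**Example 1** (cf. [G]). Let $\psi=|0\rangle^{\otimes n}$. Only the $d$ strings in $\{I,\sigma_z\}^{\otimes n}$ have nonzero expectation in a basis state $|b\rangle$, and each of them reveals one parity of $b$. If $\Omega$ contains fewer than $n$ of these, some $b\neq0$ gives the same data as $\psi$. So $\Omega$ determines $\psi$ with probability at most $m/(nd)$.

**Example 2.** Let $\psi=|0\rangle^{\otimes(n-k)}\otimes\varphi$, where $\varphi$ is any unit vector on $k$ qubits. Apply the same argument to the states $|b\rangle\otimes\varphi$ and to the $2^kd$ strings whose first $n-k$ factors are diagonal. It shows that $\Omega$ determines $\psi$ with probability at most $2^km/((n-k)d)$.

In both examples the Pauli coefficients of the state sit on a set not much larger than $d$. The following quantity measures this kind of concentration.

**Definition 1.** The *stabilizer purity* of a projector $\Pi$ is
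$$
\eta(\Pi)=\frac1d\sum_{P\in\mathcal P}\|\Pi P\Pi\|_F^4 .
$$

For a unit vector $\psi$ we write $\eta(\psi)=\eta(\psi\psi^*)=d^{-1}\sum_P(\psi^*P\psi)^4$. Then $-\log_2\eta(\psi)$ is the stabilizer Rényi entropy of [LOH]. The term $P=I$ gives $\eta(\Pi)\ge r^2/d$, and $\eta$ is multiplicative under tensor products.

### 1.2 Main technical result

Let $C_0$ be a sufficiently large absolute constant.

**Assumption 1** (Small stabilizer purity). We have $\eta:=\eta(\Pi)\le (rn)^{-C_0}$.

**Theorem 1.** *There are absolute constants $C,c>0$ such that the following holds under Assumption 1, for every $\varepsilon\in[C_0/n,1]$.*

*(a) Let $m\ge(6+\varepsilon)rd$. With probability at least $1-\eta^c$, every Hermitian $X$ with $\|X\|_1\le1$ satisfies*
$$
\|X-\rho\|_F\le\frac{Cn^2}{\varepsilon}\Big(\sum_{P\in\Omega}\operatorname{tr}\big(P(X-\rho)\big)^2\Big)^{1/2}.
$$
*In particular, $\Omega$ determines $\rho$, and $\rho$ is the unique solution of (1).*

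*(b) Let $m\le(6-\varepsilon)rd$. With probability at least $1-\eta^c$, some state of full rank has the same expectation values as $\rho$ on $\Omega$.*

**Remark 1.1.** Assumption 1 cannot be weakened to $\eta\le n^{-a}$ with $a<1$. The Haar average of $\eta(\varphi)$ on $k$ qubits is $4/(2^k+3)$ [LOH]. So Example 2, with $4n^a\le2^k<8n^a$, gives pure states with $\eta\le n^{-a}$ for which $m=O(d)$ fails with high probability.

**Remark 1.2.** The constant arises as $6=2+4$, just as in the Gaussian calculation of Candès and Recht [CR]. Recovery is certified by a matrix $Y=\sum_{P\in\Omega}y_PP$ that is the identity on the range of $\Pi$ and has norm less than one on its kernel. The first requirement consists of about $2rd$ linear equations, whose least squares solution has $\|y\|_2^2\approx rd/(m-2rd)$. A Wigner matrix of this variance has norm $2\|y\|_2$, which is below one when $m-2rd>4rd$.

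The difficulty lies in this last step. A combination of $k$ commuting strings can have norm $\sqrt k\,\|y\|_2$. Moreover $y$ is a function of all of $\Omega$, so inequalities for independent sums do not apply.

### 1.3 Proof technique

We replace $\Omega$ by a Poisson sample and let $Y$ act by multiplication on matrix-valued functions of the sample. Up to small terms, this action is $\mathcal C+\mathcal C^*$. Here $\mathcal C$ is a creation operator whose coefficients are the leave-one-out values of $y$.

The main step, Lemma 5, shows that $\mathcal C$ is nearly a multiple of an isometry on functions that are stable under adding one observation. Applied to a Gibbs state of $Y$, it gives the sharp norm bound and part (a). Applied to the resolvent of $Y$, it gives a positive matrix that rules out all certificates, and hence part (b).

### 1.4 Organization of the paper

- Section 2 reviews earlier work.
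- Section 3 checks Assumption 1 in several settings, and derives the result for arbitrary states.
- Section 4 proves Theorem 1.
- The appendices prove the auxiliary estimates.

### 1.5 Definitions and notations

The letters $C,c$ denote positive absolute constants. In the proof of Theorem 1 they do not depend on $C_0$, which is chosen last. We write $\|\cdot\|$, $\|\cdot\|_F$, $\|\cdot\|_1$ for the operator, Frobenius and trace norms, and $\langle A,A'\rangle=\operatorname{tr}(A^*A')$. The normalized versions are
$$
\tau=d^{-1}\operatorname{tr},\qquad (A,A')=\tau(A^*A'),\qquad |A|=(A,A)^{1/2}.
$$

Enumerate $\mathcal P$ as $P_1,\dots,P_{d^2}$ and define signs by $P_iP_j=s_{ij}P_jP_i$. By orthogonality of characters, $(s_{ij}/d)$ is an orthogonal matrix. Bounding the operator norm of $\sum_iy_iP_i$ by its Frobenius norm, and then dualizing, gives
$$
\Big|\sum_iy_iP_iA\Big|^2\le d|A|^2\sum_i|y_i|^2,\qquad \sum_i|(P_iA,A')|^2\le d|A|^2|A'|^2. \tag{2}
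$$

For Hermitian $X$, put $X_\perp=(I-\Pi)X(I-\Pi)$ and $X_T=X-X_\perp$. The matrices $X_T$ form a real Euclidean space $T$ with inner product $\langle\cdot,\cdot\rangle$. Finally, set
$$
L=rn,\qquad\theta=\sqrt\eta .
$$
A number is *negligible* if its modulus is at most $L^C\eta^c$. In the proofs, $a\approx b$ means that $a-b$ is negligible. For $C_0$ large, such a number is smaller than any prescribed power of $1/L$.

## 2 Related literature

The bound $O(rd\log d)$ of [G] holds for every fixed state. To our knowledge it was the best one available even for a Haar random pure state. Liu [L] proved that $O(rd\log^6d)$ random strings recover all states of rank $r$ simultaneously. Our result, like that of [G], concerns a state fixed before $\Omega$ is drawn. It counts observables rather than copies of the state; for the latter see, for example, [GGHSS].

Sharp thresholds for convex recovery are known for Gaussian measurements [CR, ALMT]. Oymak and Tropp [OT] proved their universality for measurement matrices with independent entries. The order $rd$, without a sharp constant, is known for rank-one measurements drawn from 4-designs [HL]. None of these results covers Pauli strings.

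The norm of a Pauli sum with independent coefficients is covered by [CDBBT]. Basu, Kothari and Midha [BKM] and Bandeira, Kunisky, Nizić-Nikolac, Pesenti and Wang [BKNPW] obtain sharp norm bounds for Gaussian series by splitting them into creation and annihilation operators. We use the same splitting. Our estimate of the term (I) in Lemma 5 through the commutation signs parallels theirs. The additional work here is to allow coefficients that depend on the whole sample, and to obtain the matching converse.

Smoothing an extremum by a Gibbs measure, and then studying the effect of one sample, is a familiar device in universality proofs; see [MS].

## 3 Some states and their stabilizer purity

### 3.1 Pure states far from stabilizer states

The *stabilizer fidelity* of $\psi$ is the maximum of $|\varphi^*\psi|^2$ over stabilizer states $\varphi$. Arunachalam, Bravyi and Dutt [ABD] proved that it is at least $c\,\eta(\psi)^C$. (In their notation, $\eta(\psi)$ is the eighth power of the Gowers-3 norm.) This yields the following.

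**Corollary 1.** *For a suitable absolute constant $C_1$ and all large $n$, Theorem 1 applies to every pure state of stabilizer fidelity at most $n^{-C_1}$.*

By multiplicativity, it also applies to large tensor powers of any fixed non-stabilizer pure state.

### 3.2 Arbitrary states measured along random axes

Let $U=U_1\otimes\dots\otimes U_n$, where the $U_l$ are independent Haar unitaries on $\mathbb C^2$. Each $U^*PU$ is still a tensor product of single-qubit observables. The next estimate is proved in Appendix B.

**Proposition 1.** *Every projector $\Pi$ of rank $r$ satisfies $\mathbb E\,\eta(U\Pi U^*)\le r^4(59/60)^n$.*

**Theorem 2.** *There is an absolute constant $c_1>0$ such that, for large $n$, $r\le d^{c_1}$ and $\varepsilon\in[C_0/n,1]$, both conclusions of Theorem 1 hold with probability at least $1-d^{-c_1}$ in each of these settings:*

*(a) $\rho$ is any state of rank $r$, and the observables are $U^*PU$, $P\in\Omega$;*

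*(b) the range of $\rho$ is Haar distributed, and the observables are $P\in\Omega$.*

*Proof.* Measuring $U^*PU$ on $\rho$ is the same as measuring $P$ on $U\rho U^*$. If $c_1$ is small, Proposition 1 and Markov's inequality give $\eta(U\Pi U^*)\le d^{-c}\le(rn)^{-C_0}$ with probability at least $1-d^{-c}$. Now apply Theorem 1 conditionally on $U$. In setting (b), $\Pi$ and $U\Pi U^*$ have the same law. ∎

We have not optimized $C_0$ or $c_1$, and we make no claim about ranks above $d^{c_1}$.

## 4 Proofs

### 4.1 Proof of Theorem 1

**Poisson sampling.** For $\alpha\in[3,7]$, let $\omega=(\omega_i)_{i\le d^2}$ be independent Poisson variables of mean $p=\alpha r/d$. Note that $p\le7\eta$. We take $\alpha=6+\varepsilon/2$ for part (a) and $\alpha=6-\varepsilon/2$ for part (b).

The support of $\omega$ is uniform given its size, which is binomial with mean $\alpha rd(1-O(p))$. By Chebyshev's inequality, we can couple it with $\Omega$ so that, up to negligible probability, it is contained in $\Omega$ in case (a) and contains $\Omega$ in case (b). Both conclusions are monotone in $\Omega$. So we may assume $\Omega=\{P_i:\omega_i>0\}$, and it suffices to show that the failure probabilities are negligible.

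Let $a_i=(P_i)_T$. Then
$$
p\sum_ia_ia_i^{\mathsf T}=\alpha r\,\mathrm{Id}_T,\qquad \|a_i\|_F^2=2r-\|\Pi P_i\Pi\|_F^2. \tag{3}
$$
Lemmas 1–4 below are proved in Appendix A.

**Lemma 1.** *For every $Z\in T$, $\ \sum_i\langle a_i,Z\rangle^4\le16\,d\theta\|Z\|_F^4$.*

Let $B^2=\sup_\phi\sum_i\omega_i\operatorname{tr}(P_i\phi)^2$, where $\phi$ ranges over states. Then $\max_i\omega_i\le B^2$, and for real $y_i$,
$$
\Big\|\sum_i\omega_iy_iP_i\Big\|\le B\Big(\sum_i\omega_iy_i^2\Big)^{1/2}. \tag{4}
$$

**Lemma 2.** *With probability at least $1-1/d$, we have $B^2\le Crn^3$. Also $\mathbb EB^k\le L^{C(k)}$ for every $k$.*

**The regularized certificate.** Set $\mu=L^{-4}$ and
$$
S=\sum_i\omega_ia_ia_i^{\mathsf T},\quad K=(S+r\mu)^{-1},\quad H=K\Pi,\quad h_i=\langle a_i,H\rangle,\quad Y=\sum_i\omega_ih_iP_i .
$$
Here $S$ and $K$ are operators on $T$, and $H\in T$. We also define
$$
R_{ij}=\langle a_i,Ka_j\rangle,\qquad u_i=\frac{h_i}{1+R_{ii}},\qquad V=p\sum_iu_i^2,\qquad\bar Y=p\sum_iu_iP_i .
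$$
For $t\in[0,2]$, let $x(t)$ be the positive solution of
$$
tx+\frac{\alpha x}{1+2x}=1. \tag{5}
$$
Write $x=x(\mu)$ and $\sigma^2=x+\mu x'(\mu)$. Both equal $1/(\alpha-2)+O(\mu)$.

**Lemma 3.** *(i) The quantities $\mathbb E|\langle\Pi,H\rangle-x|$, $\ \mathbb E|V-\sigma^2|$ and $\mathbb E\|\bar Y_\perp\|_F^2$ are negligible.*

*(ii) For some negligible $\xi>0$, we have $\max_iR_{ii}\le2x+\xi$ with probability at least $1-1/d$.*

**Lemma 4.** *If $\alpha\ge5$, then $S\succeq r/(144n)$ with probability at least $1-2/d$.*

The two main estimates are proved in Sections 4.4 and 4.5.

**Proposition 2.** *The probability that $\|Y_\perp\|>2\sigma+3/L$ is negligible.*

**Proposition 3.** *Let $g=\sigma^{-1}(1-1/L)e^{-\mathrm i/L}$, $\ z=g^{-1}+\sigma^2g$ and $G=(z-Y)^{-1}$. Put $e_i=\tau(P_iG)-g^2h_i$. Then $\mathbb E|\tau(G)-g|^2$ and $\mathbb E\sum_i\omega_i|e_i|^2$ are negligible.*

Here $\operatorname{Im}z\ge c/L^2$, so $\|G\|\le CL^2$ and $\operatorname{Im}G\preceq0$.

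**Proof of part (a).** We work on the events of Lemmas 2 and 4 and Proposition 2. Let $H^\circ=S^{-1}\Pi$ and $Y^\circ=\sum_i\omega_i\langle a_i,H^\circ\rangle P_i$, so that $Y^\circ_T=\Pi$. Since $H^\circ-H=r\mu S^{-1}K\Pi$, Eq. (4) gives
$$
\|Y^\circ-Y\|^2\le B^2(r\mu)^2\langle\Pi,S^{-1}K^2\Pi\rangle\le Crn^6\mu^2\le CL^{-2}.
$$
Hence
$$
\|Y^\circ_\perp\|\le(1+\varepsilon/8)^{-1/2}+C/L\le1-\varepsilon/40,
$$
and in particular $\|Y^\circ\|=1$.

Let $\|X\|_1\le1$, $D=X-\rho$ and $\nu^2=\sum_{P\in\Omega}\operatorname{tr}(PD)^2$. The Pauli coefficients of $Y^\circ$ have Euclidean norm $|Y^\circ|\le1$, so $|\langle Y^\circ,D\rangle|\le\nu$. Therefore
$$
1\ge\langle\Pi+\operatorname{sgn}D_\perp,X\rangle=1+\langle Y^\circ,D\rangle-\langle Y^\circ_\perp,D_\perp\rangle+\|D_\perp\|_1\ge1-\nu+\frac{\varepsilon}{40}\|D_\perp\|_1 .
$$
Thus $\|D_\perp\|_1\le40\nu/\varepsilon$. For the tangent part,
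$$
\sqrt{\frac r{144n}}\,\|D_T\|_F\le\Big(\sum_i\omega_i\operatorname{tr}(P_iD_T)^2\Big)^{1/2}\le B\big(\nu+\|D_\perp\|_1\big).
$$
Since $B^2\le Crn^3$, we obtain $\|D\|_F\le Cn^2\nu/\varepsilon$. ∎

**Proof of part (b).** Suppose a Hermitian $D$ is orthogonal to $I$ and to $\Omega$, and $D_\perp$ is positive definite on $\ker\Pi$. Then $\rho+tD$ is the required state for small $t>0$.

Suppose instead that no such $D$ exists. Separate the subspace $(\Omega\cup\{I\})^\perp$ from the open cone $\{D:D_\perp\succ0\text{ on }\ker\Pi\}$. This gives a nonzero $W\succeq0$ in the span of $\Omega\cup\{I\}$ with $W_T=0$. Normalize it so that $\tau(W)=1$, and write $W=I-Y'$. Then
$$
Y'=\sum_{i:\,\omega_i>0}y_i'P_i,\qquad\tau(Y')=0,\qquad Y'\preceq I,\qquad Y'_T=\Pi .
$$
The two middle conditions give $\|Y'\|_1\le2d$. By (4), $\|y'\|_2^2=\tau(Y'^2)\le2\|Y'\|\le2B\|y'\|_2$, so $\|y'\|_2\le2B$.

We have $\sum_iy_i'h_i=\langle Y',H\rangle=\langle\Pi,H\rangle$. It follows that
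$$
0\ge\operatorname{Im}\tau(WG)=\operatorname{Im}\Big(\tau(G)-g^2\langle\Pi,H\rangle-\sum_iy_i'e_i\Big).
$$
Now use Lemmas 2 and 3, Proposition 3 and Markov's inequality. Outside an event of negligible probability, which does not depend on $y'$, the right side is within $L^{-3}$ of
$$
\operatorname{Im}(g-g^2x)=|\operatorname{Im}g|\,(2x\operatorname{Re}g-1)\ge\frac cL\Big((1-\varepsilon/8)^{-1/2}-1-\frac CL\Big)\ge\frac{c'\varepsilon}L .
$$
This exceeds $L^{-3}$, which is a contradiction. ∎

### 4.2 The effect of one more observation

For a function $F$ of $\omega$, let $F^{+i}(\omega)=F(\omega+\mathbf 1_i)$ and $\Delta_iF=F^{+i}-F$. All functions below grow at most polynomially in $\omega$. The Mecke formula [LP] states that
$$
\mathbb E\sum_i\omega_if_i=p\sum_i\mathbb Ef_i^{+i}.
$$

For matrix-valued functions, put $\langle\!\langle F,F'\rangle\!\rangle=\mathbb E(F,F')$, with norm $\|F\|_{L^2}$. For a family $A=(A_i)$ of such functions, define
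$$
\delta(A)=\sum_i\big(\omega_iA_i(\omega-\mathbf 1_i)-pA_i(\omega)\big).
$$
The Mecke formula gives $\langle\!\langle\delta(A),F\rangle\!\rangle=p\sum_i\langle\!\langle A_i,\Delta_iF\rangle\!\rangle$. Directly from the definition, $\Delta_j\delta(A)=A_j+\delta(\Delta_jA)$. Together these yield the standard identity
$$
\langle\!\langle\delta(A),\delta(A')\rangle\!\rangle=p\sum_i\langle\!\langle A_i,A_i'\rangle\!\rangle+p^2\sum_{i,j}\langle\!\langle\Delta_jA_i,\Delta_iA_j'\rangle\!\rangle. \tag{6}
$$

For scalar functions, we write $f\lesssim f'$ if $|f|\le(L+B)^Cf'$ for **every** $\omega$ and all values of the indices. Adding an observation raises $B^2$ by at most one, so such bounds can also be used at $\omega+\mathbf 1_i$. By Lemma 2, $f\lesssim\theta^c$ implies that $\mathbb E|f|$ is negligible.

Since $\|K\|\le L^4$, Eq. (3) and Lemma 1, applied to $H$ and $Ka_i$, give
$$
|u_i|+|R_{ij}|\lesssim1,\qquad p\sum_j(u_j^2+R_{ij}^2)\lesssim1,\qquad p\sum_j(u_j^4+R_{ij}^4)\lesssim\theta. \tag{7}
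$$
The Sherman–Morrison formula reads $\Delta_jK=-Ka_ja_j^{\mathsf T}K/(1+R_{jj})$. It implies $\Delta_jH=-u_jKa_j$, $\ h_i^{+i}=u_i$, and
$$
\Delta_ju_i=\frac{-u_jR_{ij}+u_iR_{ij}^2/(1+R_{jj})}{1+R_{ii}^{+j}}\lesssim(|u_i|+|u_j|)|R_{ij}|. \tag{8}
$$
With $Z_j=\sum_k\omega_kR_{jk}P_k$, it also implies
$$
\Delta_jY=u_j(P_j-Z_j),\qquad\Delta_jZ_i=\frac{R_{ij}}{1+R_{jj}}(P_j-Z_j),\qquad\|Z_j\|\lesssim1. \tag{9}
$$
The last bound follows from (4), because $\sum_k\omega_kR_{jk}^2=\langle a_j,KSKa_j\rangle\le R_{jj}$.

Define the symmetric array $N_{ij}=|u_iu_j|+(|u_i|+|u_j|)|R_{ij}|$. By (7) and Cauchy–Schwarz, $p\sum_ju_j^2R_{ij}^2\lesssim\theta$. Hence
$$
p\sum_jN_{ij}^2\lesssim u_i^2+\theta,\qquad p^2\sum_{i,j}N_{ij}^2\lesssim1,\qquad p^2\sum_{i,j}\big(u_i^2N_{ij}^2+N_{ij}^4\big)\lesssim\theta. \tag{10}
$$

### 4.3 An approximate isometry

Call a matrix-valued function $F$ *regular* if $|F|^2+p\sum_i|\Delta_iF|^2\lesssim1$. In that case $|\Delta_iF|\lesssim1$, and so
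$$
p\sum_iu_i^2|\Delta_iF|^2\le\Big(p\sum_iu_i^4\Big)^{1/2}\Big(p\sum_i|\Delta_iF|^4\Big)^{1/2}\lesssim\sqrt\theta. \tag{11}
$$

Call a family $v=(v_i)$ of complex functions *admissible* if $v_i\lesssim|u_i|$ and $\Delta_jv_i\lesssim N_{ij}$. By (8), $u$ is admissible. Define
$$
\mathcal C_vF=\delta\big((v_iP_iF)_i\big),\qquad\mathcal C=\mathcal C_u,\qquad\mathcal C^*F=p\sum_iu_iP_i\Delta_iF .
$$
Then $\mathcal C^*$ is the adjoint of $\mathcal C$.

Since $\omega_ih_i(\omega)=\omega_iu_i(\omega-\mathbf 1_i)$, we have $YF=\delta((u_iP_iF^{+i})_i)+p\sum_iu_iP_iF^{+i}$. Substituting $F^{+i}=F+\Delta_iF$ gives the exact decomposition
$$
YF=\mathcal CF+\mathcal C^*F+\bar YF+\delta\big((u_iP_i\Delta_iF)_i\big). \tag{12}
$$

**Lemma 5.** *Let $F,F'$ be regular and $v$ admissible. Then $\|\mathcal C_vF'\|_{L^2}\le L^C$ and*
$$
\langle\!\langle\mathcal CF,\mathcal C_vF'\rangle\!\rangle\approx\mathbb E\Big[p\sum_iu_iv_i\,(F,F')\Big].
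$$
*In particular, $\langle\!\langle\mathcal CF,\mathcal CF'\rangle\!\rangle\approx\sigma^2\langle\!\langle F,F'\rangle\!\rangle$.*

*Proof.* The first sum in (6) is the claimed main term. The second is the expectation of
$$
p^2\sum_{i,j}\big(P_i\Delta_j(u_iF),\,P_j\Delta_i(v_jF')\big).
$$
We show that this is $\lesssim\theta^{1/4}$. Expand
$$
\begin{aligned}
\Delta_j(u_iF)&=u_i\Delta_jF+(\Delta_ju_i)F+(\Delta_ju_i)\Delta_jF,\\
\Delta_i(v_jF')&=v_j\Delta_iF'+(\Delta_iv_j)F'+(\Delta_iv_j)\Delta_iF'.
\end{aligned}
$$
Measure arrays by the squared norm $p^2\sum_{i,j}|\cdot|^2$. In each line, the first two arrays have squared norm $\lesssim1$, by (7) and (10). The third has squared norm $\lesssim\sqrt\theta$, by the first bound in (10) and by (11). With (6), this proves the bound on $\|\mathcal C_vF'\|_{L^2}$. It also lets us drop the third arrays. Four terms remain.

**(I)** We have $(P_iA,P_jA')=s_{ij}(P_jA,P_iA')$, and the sign matrix has norm $d$. So by (11),
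$$
\begin{aligned}
\Big|p^2\sum_{i,j}u_iv_j(P_i\Delta_jF,P_j\Delta_iF')\Big|
&=\Big|p^2\sum_{i,j}s_{ij}(\bar v_jP_j\Delta_jF,\,u_iP_i\Delta_iF')\Big|\\
&\le pd\Big(p\sum_j|v_j|^2|\Delta_jF|^2\Big)^{1/2}\Big(p\sum_iu_i^2|\Delta_iF'|^2\Big)^{1/2}\lesssim\sqrt\theta .
\end{aligned}
$$

**(II)** The pairing of $u_i\Delta_jF$ with $(\Delta_iv_j)F'$ equals
$$
p\sum_j\Big(\Delta_jF,\ p\sum_iu_i(\Delta_iv_j)P_iP_jF'\Big).
$$
By Cauchy–Schwarz, (2) and (10), its squared modulus is $\lesssim pd\cdot p^2\sum_{i,j}u_i^2N_{ij}^2\lesssim\theta$.

**(III)** The pairing of $(\Delta_ju_i)F$ with $v_j\Delta_iF'$ is bounded in the same way, with $i$ and $j$ exchanged.

**(IV)** The last term is $p^2\sum_{i,j}(\Delta_ju_i)(\Delta_iv_j)\kappa_{ij}$, where $\kappa_{ij}=(P_iF,P_jF')\lesssim1$. By (2), both $p\sum_i|\kappa_{ij}|^4$ and $p\sum_j|\kappa_{ij}|^4$ are $\lesssim1$. By (7) and Cauchy–Schwarz, all row and column sums of $pR_{ij}^2|\kappa_{ij}|^2$ are then $\lesssim\sqrt\theta$. Using (8), the squared modulus of the term is
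$$
\lesssim\Big(p^2\sum_{i,j}N_{ij}^2\Big)\Big(p^2\sum_{i,j}(u_i^2+u_j^2)R_{ij}^2|\kappa_{ij}|^2\Big)\lesssim\sqrt\theta .
$$

For the final assertion, take $v=u$. We may replace $V$ by $\sigma^2$ by Lemma 3(i), Lemma 2 and Cauchy–Schwarz, because $V\lesssim1$. ∎

### 4.4 Proof of Proposition 2

Regard $Y_\perp$ as an operator on $\ker\Pi$, and let $\lambda$ be its largest eigenvalue. With $\beta=L^2$, set
$$
\chi=\min\{1,\,L(\lambda-2\sigma-2/L)_+\},\qquad F=\chi\sqrt d\,\frac{e^{\beta Y_\perp/2}}{\|e^{\beta Y_\perp/2}\|_F},
$$
and extend $F$ by zero on the range of $\Pi$. Then $|F|=\chi$.

For Hermitian $A$ and $t\in[0,1]$, Hölder's inequality gives $\|e^{tA}A'e^{(1-t)A}\|_F\le\|A'\|\,\|e^A\|_F$. By Duhamel's formula, $A\mapsto e^A/\|e^A\|_F$ is therefore 1-Lipschitz from the operator norm to the Frobenius norm. Eq. (9) now gives $|\Delta_iF|\lesssim|u_i|$, so $F$ is regular.

The entropy of a Gibbs state is at most $\log d\le n$. Hence
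$$
(F,YF)\ge\chi^2(\lambda-n/\beta)\ge\chi^2(2\sigma+1/L).
$$

Now pair (12) with $F$. The third term contributes at most $\mathbb E\|\bar Y_\perp\|$, which is negligible by Lemma 3. The fourth contributes $p\sum_i\mathbb E\,u_i(\Delta_iF,P_i\Delta_iF)$, which is negligible by (11) and Cauchy–Schwarz. So Lemma 5 gives
$$
\langle\!\langle F,YF\rangle\!\rangle\approx2\operatorname{Re}\langle\!\langle F,\mathcal CF\rangle\!\rangle\le2\|F\|_{L^2}\|\mathcal CF\|_{L^2}\approx2\sigma\,\mathbb E\chi^2 .
$$
Comparing the last two displays shows that $\mathbb E\chi^2$ is negligible. This quantity bounds $\mathbb P(\lambda\ge2\sigma+3/L)$. The same argument applies to $-Y_\perp$. ∎

### 4.5 Proof of Proposition 3

**Step 1: the error terms in (12).** By (9), $\Delta_iG=u_iQ_i$, where $Q_i=G^{+i}(P_i-Z_i)G$. We have $\|Q_i\|\lesssim1$, so $G$ is regular. By (8) and (9), $\|\Delta_jQ_i\|\lesssim|u_j|+|R_{ij}|$. Hence
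$$
\|\Delta_iG\|\lesssim|u_i|,\qquad\|\Delta_j\Delta_iG\|\lesssim N_{ij}. \tag{13}
$$

Let $A_i=u_iP_i\Delta_iG$. Then $|A_i|\lesssim u_i^2$ and $|\Delta_jA_i|\lesssim(|u_i|+N_{ij})N_{ij}$. By (6), (7) and (10), $\|\delta(A)\|_{L^2}$ is negligible. So is $\|\bar YG\|_{L^2}$, because $|\bar Y|^2=pV\lesssim\theta$.

Moreover $\mathcal C^*G=p\sum_iA_i$ is regular, since Cauchy–Schwarz gives $|\Delta_j\mathcal C^*G|^2\lesssim p\sum_iN_{ij}^2$.

**Step 2: an equation for $G$.** Put
$$
J=\mathcal C^*G-\sigma^2gG,\qquad\Xi=G-gI-g\,\mathcal CG .
$$
We have $YG=zG-I$ and $1-gz=-\sigma^2g^2$. So (12) and Step 1 show that $\|\Xi-gJ\|_{L^2}$ is negligible. Since $J$ is regular and $\mathcal C^*I=0$, Lemma 5 gives
$$
\langle\!\langle\mathcal CJ,\Xi\rangle\!\rangle\approx\langle\!\langle J,\mathcal C^*G\rangle\!\rangle-\sigma^2g\langle\!\langle J,G\rangle\!\rangle=\|J\|_{L^2}^2 .
$$
The left side has modulus at most $\|\mathcal CJ\|_{L^2}\|\Xi\|_{L^2}\approx\sigma|g|\,\|J\|_{L^2}^2$. As $\sigma|g|=1-1/L$, we conclude that $\|J\|_{L^2}$ and $\|\Xi\|_{L^2}$ are negligible.

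**Step 3: the trace.** Let $F=(\tau(G)-g)I$. By Step 2,
$$
\mathbb E|\tau(G)-g|^2=\langle\!\langle F,G-gI\rangle\!\rangle\approx g\langle\!\langle\mathcal C^*F,G\rangle\!\rangle .
$$
This is negligible, because $|\mathcal C^*F|^2=p^2\sum_iu_i^2|\tau(\Delta_iG)|^2\lesssim p$.

**Step 4: the Pauli coefficients.** By (8) and (13), the family $v_i=\tau(P_i\Delta_iG)-g^2u_i$ is admissible. Applying Step 2, Lemma 5 and Step 3 in turn,
$$
p\sum_i\mathbb E\,\bar v_i\,\tau(P_i\Delta_iG)=\langle\!\langle\mathcal C_vI,G\rangle\!\rangle\approx g\langle\!\langle\mathcal C_vI,\mathcal CG\rangle\!\rangle\approx g^2p\sum_i\mathbb E\,\bar v_iu_i .
$$
In other words, $p\sum_i\mathbb E|v_i|^2$ is negligible. Finally, the Mecke formula and Parseval's identity give
$$
\mathbb E\sum_i\omega_i|e_i|^2=p\sum_i\mathbb E|v_i+\tau(P_iG)|^2\le2p\sum_i\mathbb E|v_i|^2+2p\,\mathbb E|G|^2,
$$
which is negligible. ∎

## Appendix A. Deferred proofs

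### A.1 Proof of Lemma 1

For any matrix $A$, expansion in the Pauli basis gives $\operatorname{tr}(P_jAP_jA^*)=d^{-1}\sum_is_{ij}|\operatorname{tr}(P_iA)|^2$. Since $(s_{ij}/d)$ is orthogonal,
$$
\sum_i|\operatorname{tr}(P_iA)|^4=\sum_j\operatorname{tr}(P_jAP_jA^*)^2. \tag{14}
$$

Let $\|Z\|_F=1$ and $A=(I-\Pi/2)Z\Pi$. Then $Z=A+A^*$, $A=A\Pi$ and $\|A\|_F\le1$. Therefore
$$
|\operatorname{tr}(P_jAP_jA^*)|\le\|\Pi P_j\Pi\|_F\,\|A^*P_jA\|_F .
$$
We have $\|A^*P_jA\|_F\le1$ and $\sum_j\|A^*P_jA\|_F^2=d\|A\|_F^4\le d$. By Cauchy–Schwarz, the right side of (14) is at most $(d\eta)^{1/2}d^{1/2}=d\theta$. To finish, note that $\langle a_i,Z\rangle=2\operatorname{Re}\operatorname{tr}(P_iA)$. ∎

### A.2 Proof of Lemma 2

We build a net by the multiplicative weights argument used in online learning of states [ACHKN]. Fix $t\in(0,1)$ and a state $\phi$. Write $\phi_M=e^M/\operatorname{tr}e^M$ and start from $M=0$. Whenever some $P\in\pm\mathcal P$ has $\operatorname{tr}P(\phi-\phi_M)>t$, replace $M$ by $M+tP$.

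By the Golden–Thompson inequality and Hoeffding's lemma, such a step changes the relative entropy $\operatorname{tr}\phi(\log\phi-\log\phi_M)$ by at most
$$
-t\operatorname{tr}(P\phi)+\log\operatorname{tr}(\phi_Me^{tP})\le-t^2/2 .
$$
The relative entropy is nonnegative and is initially at most $n$. So the process stops within $2n/t^2$ steps. This gives a deterministic family of at most $\exp(Cn^2/t^2)$ states, one of which is within $t$ of $\phi$ in every Pauli expectation.

For a member $\phi'$ of this family, the set $\{i:|\operatorname{tr}(P_i\phi')|>t\}$ has at most $d/t^2$ elements. Its $\omega$-mass is therefore Poisson with mean at most $7r/t^2$. A Poisson variable of mean $a$ exceeds $2a+y$ with probability at most $e^{-y}$. By a union bound, with probability at least $1-e^{-y}$, every state $\phi$ satisfies
$$
\sum_i\omega_i\mathbf 1\{|\operatorname{tr}(P_i\phi)|>2t\}\le C(r+n^2)/t^2+y .
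$$
Apply this for $t=2^{-2},\dots,2^{-n-1}$. For the coefficients of size at most $1/d$, use $\sum_i\omega_i\le14rd+y$. We obtain $B^2\le Cn(r+n^2+y)$ with probability at least $1-(n+1)e^{-y}$. Both claims follow. ∎

### A.3 Proof of Lemma 3

We use two concentration inequalities for a bounded function $f(\omega)$.

- The Poincaré inequality [LP] states that $\operatorname{Var}f\le p\sum_j\mathbb E(\Delta_jf)^2$.
- If $\Delta_jf\le0$ and $p\sum_j(\Delta_jf)^2\le w$ everywhere, then $\mathbb P(f\ge\mathbb Ef+y)\le e^{-y^2/(2w)}$. This follows by Herbst's argument from Wu's inequality [W], which states that $\operatorname{Ent}(e^f)\le p\sum_j\mathbb E[e^f\Phi(\Delta_jf)]$ with $\Phi(y)=ye^y-e^y+1$. Indeed, $\Phi(y)\le y^2/2$ for $y\le0$.

**The mean resolvent.** For $t\in[\mu,2]$, let $K_t=(S+rt)^{-1}$. For unit vectors $Z\in T$, the Sherman–Morrison formula and Lemma 1 give
$$
p\sum_j\big(\Delta_j\langle Z,K_tZ\rangle\big)^2\le p\sum_j\langle a_j,K_tZ\rangle^4\le L^C\theta. \tag{15}
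$$
Put $b_i=\mathbb E\langle a_i,K_ta_i\rangle$ and $M=p\sum_ia_ia_i^{\mathsf T}/(1+b_i)$. By the Mecke formula,
$$
\mathbb E[SK_t]=p\sum_i\mathbb E\,\frac{a_ia_i^{\mathsf T}K_t}{1+\langle a_i,K_ta_i\rangle}.
$$
Tested against unit vectors $Z,Z'$, this differs from $M\,\mathbb EK_t$ by at most
$$
\Big(p\sum_i\langle a_i,Z\rangle^2\operatorname{Var}\langle a_i,K_ta_i\rangle\Big)^{1/2}\Big(p\sum_i\mathbb E\langle a_i,K_tZ'\rangle^2\Big)^{1/2}\le L^C\sqrt\theta .
$$
Since $(S+rt)K_t=\mathrm{Id}$, it follows that $\|\mathbb EK_t-(M+rt)^{-1}\|\le L^C\sqrt\theta$.

Let $x_-\le x_+$ be the extreme eigenvalues of $r\,\mathbb EK_t$. By (3),
$$
2x_--x_-\|\Pi P_i\Pi\|_F^2/r\le b_i\le2x_+ .
$$
By Lemma 1 and Cauchy–Schwarz, $p\sum_i\langle a_i,Z\rangle^2\|\Pi P_i\Pi\|_F^2\le Cr\sqrt{\theta\eta}$. Therefore
$$
\frac{\alpha r}{1+2x_+}\preceq M\preceq\frac{\alpha r}{1+2x_-}+L^C\sqrt\theta .
$$
With $f(y)=(t+\alpha/(1+2y))^{-1}$, we deduce that $x_+\le f(x_+)+L^C\sqrt\theta$ and $x_-\ge f(x_-)-L^C\sqrt\theta$. The map $f$ fixes $x(t)$, and $0\le f'\le2/\alpha\le2/3$ on $[0,\infty)$. Hence $|x_\pm-x(t)|\le L^C\sqrt\theta$. The bound on $f'$ also shows that $x(t)$ is smooth, with $x'$ and $x''$ bounded on $[0,2]$ uniformly in $\alpha$.

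Let $q(t)=\langle\Pi,K_t\Pi\rangle$. Since $\|\Pi\|_F^2=r$, the Poincaré inequality and (15) give
$$
\mathbb E|q(t)-x(t)|\le L^C\sqrt\theta. \tag{16}
$$
At $t=\mu$, this is the first claim of (i).

**Proof of (ii).** The function $R_{ii}$ decreases when an observation is added, and its mean is at most $2x+L^C\sqrt\theta$. Apply the tail bound with (15) and $y=\theta^{1/4}$. The union bound over $i$ gives a failure probability of at most $d^2\exp(-L^{-C}\theta^{-1/2})\le1/d$.

**The remaining claims of (i).** Write $x'=x'(\mu)$. The function $q$ is convex, and $q'(\mu)=-r\|H\|_F^2$. Compare this derivative with the difference quotient over $[\mu,\mu+\theta^{1/4}]$ and use (16). This gives
$$
r\|H\|_F^2\ge-x'-\zeta,
$$
where $\zeta\ge0$ has negligible mean. By the Mecke formula,
$$
\mathbb EV=\mathbb E\langle H,SH\rangle=\mathbb E\big[q(\mu)-r\mu\|H\|_F^2\big]\le\sigma^2+L^C\eta^c. \tag{17}
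$$

On the other hand, $V=V_T+V_\perp$, where $V_T=\|\bar Y_T\|_F^2/(\alpha r)$ and $V_\perp=\|\bar Y_\perp\|_F^2/(\alpha r)$. On the event in (ii),
$$
\langle H,\bar Y_T\rangle=p\sum_i\frac{h_i^2}{1+R_{ii}}\ge\frac{\alpha r\|H\|_F^2}{1+2x+\xi}.
$$
By Cauchy–Schwarz, on this event,
$$
V_T\ge\frac{\alpha r\|H\|_F^2}{(1+2x+\xi)^2}\ge\frac{-\alpha x'}{(1+2x)^2}-C(\zeta+\xi)=\sigma^2-C(\zeta+\xi).
$$
The last equality comes from differentiating (5). Thus $\mathbb E(\sigma^2-V_T)_+$ is negligible. Together with (17), this shows that $\mathbb EV_\perp$ and $\mathbb E|V-\sigma^2|$ are negligible. ∎

### A.4 Proof of Lemma 4

Split $\omega$ into independent Poisson samples with parameters $3$ and $\alpha-3$ in place of $\alpha$, and write $S=S'+S''$ accordingly. By Lemma 3(ii), with probability at least $1-1/d$ we have $\langle a_i,(S'+r\mu)^{-1}a_i\rangle\le3$ for all $i$. Condition on such a first sample, and set
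$$
W=72n(S'+r\mu)+\mathbb ES''\succeq2r .
$$
Then $\langle a_i,W^{-1}a_i\rangle\le1/(24n)$ for all $i$.

We use the matrix Chernoff bound [T] in the following form. Consider a sum of independent positive semidefinite $k\times k$ matrices of norm at most $b$, whose mean is the identity. Its smallest eigenvalue is below $1/2$ with probability at most $ke^{-1/(8b)}$.

Apply this with $b=1/(24n)$ to $W^{-1/2}\big(72n(S'+r\mu)+S''\big)W^{-1/2}$. To do so, cut the deterministic part into small pieces, and write each Poisson variable as a limit of Bernoulli sums. With probability at least $1-d^2e^{-3n}\ge1-1/d$,
$$
72n(S+r\mu)\succeq72n(S'+r\mu)+S''\succeq W/2\succeq r .
$$
The claim follows because $\mu\le1/(144n)$. ∎

## Appendix B. Random axes: Proof of Proposition 1

Let $\psi_1,\dots,\psi_r$ be an orthonormal basis of the range of $\Pi$. Then $\|\Pi P\Pi\|_F^4\le r^2\sum_{a,b}|\psi_a^*P\psi_b|^4$. By (14),
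$$
\sum_P|\psi_a^*P\psi_b|^4=\sum_P(\psi_a^*P\psi_a)^2(\psi_b^*P\psi_b)^2\le\frac d2\big(\eta(\psi_a)+\eta(\psi_b)\big).
$$
So $\eta(\Pi)\le r^3\sum_a\eta(\psi_a)$, and it suffices to treat a single unit vector $\psi$.

**Averaging over phases.** Up to a phase, the Pauli expectations of $\psi$ are the sums $\sum_y(-1)^{b\cdot y}\psi(y)\overline{\psi(y+a)}$ with $a,b\in\mathbb F_2^n$. Summing the fourth powers of their moduli gives
$$
\eta(\psi)=\sum_{y,k_1,k_2,k_3\in\mathbb F_2^n}\ \prod_{w\in\{0,1\}^3}\psi^{(w)}(y+w_1k_1+w_2k_2+w_3k_3),
$$
where $\psi^{(w)}$ is $\psi$ for even $|w|$ and $\bar\psi$ for odd $|w|$.

Apply $\operatorname{diag}(1,e^{\mathrm it_l})$ to each qubit $l$, with independent uniform angles $t_l$. A term of the sum depends on $t_l$ exactly when $k_{1,l}=k_{2,l}=k_{3,l}=1$, and in that case it averages to zero. Bound each remaining term by
$$
\frac12\prod_{|w|\le1}|\psi|^2+\frac12\prod_{|w|\ge2}|\psi|^2 .
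$$
The shift $y\mapsto y+k_1+k_2+k_3$ exchanges the two products.

The average of $\eta$ over the phases is therefore at most the probability of the following event. Four independent strings are drawn from $|\psi|^2$, and no coordinate shows the pattern $0111$ or $1000$.

**Averaging over axes.** The law of $U$ is unchanged by these extra phases. So $\mathbb E\eta(U\psi)$ is at most the mean of the same probability for $U\psi$.

Let $\phi$ be a uniformly random rank-one projector on $\mathbb C^2$, and put
$$
M_k=\mathbb E\,\phi^{\otimes k},\qquad M'_{k+1}=\mathbb E\big[(I-\phi)\otimes\phi^{\otimes k}\big]=I\otimes M_k-M_{k+1}.
$$
The matrix $(k+1)M_k$ is the projector onto the symmetric subspace. Hence, for $k\ge1$,
$$
\frac{I\otimes M_k}{k+2}\preceq M'_{k+1}\preceq\frac I2 .
$$

For a Hermitian operator $A$ on $k$ qubits, let $f(A)$ be the largest expectation of $A^{\otimes n}$ in a product of $k$ pure $n$-qubit states. Here the $l$-th copy of $A$ acts on the $l$-th qubits of the $k$ states. Each of the two forbidden patterns corresponds to a projector whose average over $U_l$ is $M_4'$. So $\mathbb E\eta(U\psi)\le f(I-2M_4')$.

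The map $X\mapsto\sigma_yX^{\mathsf T}\sigma_y$ sends $\phi$ to $I-\phi$. Its $n$-th tensor power permutes the pure states and preserves the trace pairing. Apply it to the first of the $k+1$ states. Since tensor powers preserve the order of positive semidefinite matrices, for $0\le t\le2$ we get
$$
f(I-tM_{k+1})=f(I-tM'_{k+1})\le f\Big(I-\frac{t}{k+2}M_k\Big).
$$
Using this three times, and recalling that $M_1=I/2$,
$$
\mathbb E\eta(U\psi)\le f\big(I-\tfrac25M_3\big)\le f\big(I-\tfrac1{10}M_2\big)\le f\big(I-\tfrac1{30}M_1\big)=\Big(\frac{59}{60}\Big)^n .\qquad∎
$$
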